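\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\chr}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathsf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp Convergence Rates of 1D Quantum Walks]{Sharp Rates and Constants in the Weak Limit Theorem\\ for Translation-Invariant 1D Quantum Walks}
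\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the ballistically scaled position of a translation-invariant quantum walk on $\Z$ approaches its limit law in the L\'evy metric. Under the assumptions for which Hinrichs and Mittenb\"uhler obtained the bound $n^{-1/3}$, the optimal rate is $n^{-2/5}$. For dispersion relations of class $C^s$ and sufficiently localized states it is $n^{-(2s-2)/(2s+1)}$ if $1<s<4$, and $(\log n/n)^{2/3}$ if $s\ge4$. For shift-coin walks we find the exact asymptotics of both the L\'evy and the supremum distance, including the constants.
\end{abstract}

\maketitle

\section{Introduction}

A translation-invariant quantum walk spreads linearly in the number $n$ of time steps, and its position divided by $n$ converges in law to the group velocity. This counterpart of the central limit theorem goes back to Konno \cite{Konno} and was extended to general walks in \cite{GJS,AVWW}. It is natural to ask for the corresponding analogue of the Berry--Esseen theorem, that is, for the size of the error after $n$ steps.

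Much is known locally. For two-dimensional coins, the transition probabilities have been expanded inside the propagation region, outside of it, and in the Airy layer at the wavefront \cite{CIR,ST}. Uniform expansions of the wave function are given in \cite{KDSU}, and the Airy scaling of the cumulative distribution of continuous-time walks is studied in \cite{BD}. For general lattice dynamics, exponential tail bounds outside the convex hull of the propagation region are proved in \cite{CJWW}.

The best global bounds known to us are due to Hinrichs and Mittenb\"uhler \cite{HM}. Write $F_n$ and $F$ for the distribution functions of the scaled position and of its limit, and $L$ for the L\'evy metric. They prove $L(F_n,F)\lesssim n^{-1/3}$ for a large class of walks with $C^2$ dispersion relations. For shift-coin walks they show $\|F_n-F\|_\infty\asymp n^{-1/3}$ and
\[
n^{-\frac23-\eps}\lesssim L(F_n,F)\lesssim n^{-\frac13},
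\]
and they leave the true order of the L\'evy distance open \cite[Rem.~2.4]{HM}.

In this article we find the optimal rate in both settings. In the general class of \cite{HM} we prove
\[
L(F_n,F)\lesssim n^{-\frac25},
\]
and no faster rate holds throughout that class. This is one case of a theorem giving the optimal rate for every H\"older exponent of the dispersion relation and every moment condition of order at least one. For a shift-coin walk whose coin has first row $(a,b)$ with $ab\neq0$, started at a lattice site, we prove
\[
L(F_n,F)\sim\Big(\frac{|a||b|^2}{32}\Big)^{\frac13}\Big(\frac{\log n}{n}\Big)^{\frac23},\qquad n\to\infty .
\]
We also compute the limit of $n^{1/3}\|F_n-F\|_\infty$, and we extend the orders of both distances to finite-range walks with nondegenerate group velocities and coins of any finite dimension.

The proof has two parts. First, instead of estimating characteristic functions as in \cite{HM}, we follow a smoothed distribution function from time $n$ to time $\infty$ and show that it is almost monotone. This is a propagation estimate in the tradition of Sigal and Soffer \cite{SS}. We smooth with a hyperbolic tangent, whose commutators are explicit, as is known from the work of Howland and Kato \cite{Howland,Kato91}. Second, we analyze the wavefront through exponential moments. As in \cite{CJWW}, these are computed at complex momenta, but we need their precise asymptotics at imaginary parts of order about $n^{-1/3}$.

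\subsubsection*{Structure of the Article}
Section~\ref{sec:model} contains the setting and the results. Section~\ref{sec:prop} develops the propagation estimate and derives the general upper bounds. Section~\ref{sec:front} treats finite-range and shift-coin walks. The examples showing optimality at low regularity are in Appendix~\ref{app:ex}.

\section{Model and Results}\label{sec:model}

We first describe the dynamics. We then state the general bounds, followed by the finer results for walks of finite range.

\subsection{Lattice Dynamics}

Let $\cK$ be a separable Hilbert space. On $\ell^2(\Z;\cK)$ we consider the position operator $(X\psi)_y=y\psi_y$, a density matrix $\rho$, and a unitary $W$ commuting with translations. Under the Fourier transform $(\cF\psi)(p)=(2\pi)^{-1/2}\sum_y\psi_ye^{iyp}$, the operator $W$ becomes multiplication by a $2\pi$-periodic function $\wh W$. We assume that
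\begin{equation}\label{eq:bands}
\wh W(p)=\sum_{k}e^{i\omega_k(p)}\Pi_k(p),\qquad p\in\R,
\end{equation}
with at most countably many $\omega_k\in C^1(\R;\R)$ and mutually orthogonal projections $\Pi_k(p)$ summing to one. The velocity operator $V$ acts as multiplication by
\[
V(p)=\sum_kv_k(p)\Pi_k(p),\qquad v_k:=\omega_k'.
\]
We assume that $V(p)$ is $2\pi$-periodic and that each $v_k$ is periodic, possibly with a longer period. Thus bands may wind around the unit circle or be permuted when $p$ increases by $2\pi$.

Let $\mu_n$ and $\mu$ be the distributions of $X_n:=W^{-n}XW^n/n$ and of $V$ in the state $\rho$. Their cumulative distribution functions are denoted by $F_n$ and $F$.

For $\alpha=j+\vartheta$ with $j\in\N_0$ and $\vartheta\in(0,1]$, let $\|g\|_{C^\alpha}$ be the sum of $\max_{i\le j}\|g^{(i)}\|_\infty$ and the $\vartheta$-H\"older seminorm of $g^{(j)}$. We put $\|g\|_{C^0}=\|g\|_\infty$. For $s>1$ and $m\in[1,2]$, we say that $(W,\rho)$ satisfies $\mathrm H(s,m)$ if the $\Pi_k$ are continuously differentiable in norm and
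\[
\sup_k\|v_k\|_{C^{s-1}}<\infty,\qquad \sum_k\|\Pi_k'\|_{C^{m-1}}<\infty,\qquad \tr(|X|^m\rho)<\infty .
\]
The assumptions of \cite[Thm.~2.1]{HM} imply $\mathrm H(2,1)$.

\subsection{L\'evy Metric and Optimal General Bound}

The L\'evy distance is
\[
L(F_n,F)=\inf\{\eps>0:\ F_n(x-\eps)-\eps\le F(x)\le F_n(x+\eps)+\eps\ \text{ for all }x\in\R\}.
\]
Our first result identifies its optimal rate under each of the above hypotheses.

\begin{thm}\label{thm:levy}
Let $s>1$, $m\in[1,2]$, and
\[
\eps_n:=\max\Big\{n^{-\frac{2s-2}{2s+1}},\ n^{-\frac m{m+1}},\ \Big(\frac{\log n}n\Big)^{\frac23}\Big\}.
\]
\begin{enumerate}
\item[(i)] If $(W,\rho)$ satisfies $\mathrm H(s,m)$, there is $C>0$ such that $L(F_n,F)\le C\eps_n$ for all $n\in\N$.
\item[(ii)] For every positive sequence $\eps_n'=o(\eps_n)$ there is a pair $(W,\rho)$ satisfying $\mathrm H(s,m)$ with $\limsup_nL(F_n,F)/\eps_n'=\infty$.
\end{enumerate}
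\end{thm}
\begin{proof}
See Section~\ref{sec:upper} for (i) and Appendix~\ref{app:ex} for (ii).
\end{proof}

\begin{rem}
For $(s,m)=(2,1)$ the rate is $n^{-2/5}$, and the example in (ii) satisfies the assumptions of \cite[Thm.~2.1]{HM}. The rate saturates at $(s,m)=(4,2)$. By Theorem~\ref{thm:coin} below, further smoothness or higher moments do not improve it.
\end{rem}

\subsection{Kolmogorov Metric and a Non-Uniform Bound}

For smooth walks, the error at a point is controlled by the mass of the limit law near that point.

\begin{thm}\label{thm:local}
If $(W,\rho)$ satisfies $\mathrm H(4,2)$, there is $C>0$ such that, for all $n\in\N$ and $x\in\R$,
\[
|F_n(x)-F(x)|\le C\Big(n^{-\frac23}+\int_\R e^{-n^{2/3}|x-y|}\dd\mu(y)\Big).
\]
\end{thm}
\begin{proof}
See Section~\ref{sec:upper}.
\end{proof}

\subsection{Exact Asymptotics for Finite-Range and Shift-Coin Walks}\label{sec:finite}

We say that $W$ has \emph{finite range} if $\dim\cK<\infty$ and $\wh W$ is a trigonometric polynomial. Eigenvalues and eigenprojections of an analytic family of unitary matrices are analytic along the real axis \cite[Thm.~II.1.10]{KatoBook}. Hence \eqref{eq:bands} holds with finitely many distinct analytic branches $(e^{i\omega_k},\Pi_k)$, which the shift $p\mapsto p+2\pi$ permutes. In particular, $\mathrm H(4,2)$ holds whenever $\tr(X^2\rho)<\infty$. We call $W$ \emph{nondegenerate} if $v_k'(p)=0$ implies $v_k''(p)\neq0$ for all $k$.

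Write $\rho=\sum_ir_i|\psi_i\ra\la\psi_i|$ and set
\[
\varrho_k(p):=\sum_ir_i\|\Pi_k(p)(\cF\psi_i)(p)\|^2 .
\]
Then $\mu$ is the sum over $k$ of the images of the measures $\varrho_k(p)\dd p$ on $[0,2\pi)$ under $v_k$. The \emph{fronts} are $v_+:=\max_{k,p}v_k(p)$ and $v_-:=\min_{k,p}v_k(p)$. For nondegenerate $W$ and $\rho$ supported on finitely many sites, their \emph{weights} are
\[
\beta_\pm:=2\pi\sum_{(k,p)}\varrho_k(p),
\]
where the sum runs over the finitely many pairs with $p\in[0,2\pi)$ and $v_k(p)=v_\pm$.

\begin{thm}\label{thm:range}
Let $W$ be nondegenerate and of finite range.
\begin{enumerate}
\item[(i)] If $\tr(X^2\rho)<\infty$, then $\|F_n-F\|_\infty=O(n^{-1/3})$.
\item[(ii)] If $\rho$ is supported on finitely many sites and $\beta_++\beta_->0$, then, as $n\to\infty$,
\[
\|F_n-F\|_\infty\asymp n^{-\frac13}\qquad\text{and}\qquad L(F_n,F)\asymp\Big(\frac{\log n}n\Big)^{\frac23}.
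\]
\end{enumerate}
\end{thm}
\begin{proof}
See Sections~\ref{sec:density} and~\ref{sec:final}.
\end{proof}

A \emph{shift-coin walk} is given by $\cK=\C^2$ and
\[
\wh W(p)=e^{i\vartheta}\begin{pmatrix}e^{ip}&0\\0&e^{-ip}\end{pmatrix}\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad |a|^2+|b|^2=1,\quad\vartheta\in\R .
\]
For $ab\ne0$ it is nondegenerate with $v_\pm=\pm|a|$, see Section~\ref{sec:density}. With the Airy function $\Ai$ and $u_-=\max\{-u,0\}$, define
\[
h(u):=\int_u^\infty\Ai(t)^2\dd t-\frac{\sqrt{u_-}}\pi,\qquad u\in\R .
\]

\begin{thm}\label{thm:coin}
Let $W$ be a shift-coin walk with $ab\neq0$, and let $\rho$ be supported on finitely many sites with $\beta_++\beta_->0$. Then
\begin{align}
\lim_{n\to\infty}\Big(\frac n{\log n}\Big)^{\frac23}L(F_n,F)&=\Big(\frac{|a||b|^2}{32}\Big)^{\frac13},\label{eq:levyconst}\\
\lim_{n\to\infty}n^{\frac13}\|F_n-F\|_\infty&=\Big(\frac2{|a||b|^2}\Big)^{\frac13}\max\{\beta_+,\beta_-\}\,\|h\|_\infty .\label{eq:kolmconst}
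\end{align}
If $\rho$ is a finite mixture of states each supported on one site, then $\beta_++\beta_-=2$.
\end{thm}
\begin{proof}
See Sections~\ref{sec:density} and~\ref{sec:final}.
\end{proof}

\begin{rem}
By its last sentence, the theorem covers all states admitted in \cite[Thm.~2.2]{HM}. The constant in \eqref{eq:levyconst} is independent of the state and equals $2^{-13/6}$ for the Hadamard walk. The logarithm arises because the Airy layer has mass of order $n^{-1/3}$ and width $n^{-2/3}$. One has to move out by order $(\log n)^{2/3}$ widths before the remaining mass is as small as the distance moved.
\end{rem}

\begin{rem}
Theorems~\ref{thm:levy} and~\ref{thm:local} apply to degenerate finite-range walks as well, but we do not determine the exact order for each such walk. Nor do we compute the constants in Theorem~\ref{thm:range} beyond the shift-coin case.
\end{rem}

\section{Propagation Estimates}\label{sec:prop}

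In this section we prove Theorem~\ref{thm:levy}(i) and Theorem~\ref{thm:local}. Both follow from a comparison of smoothed tails, which we first establish for one analytic band on the real line.

Let $f(u)=\frac12(1+\tanh\frac u2)=(1+e^{-u})^{-1}$. Given $\delta>0$ and a finite measure $\nu$ on $\R$, we set
\[
T_\nu(x):=\nu((x,\infty)),\qquad S_\nu(x):=\int f\Big(\frac{y-x}\delta\Big)\dd\nu(y)=\int T_\nu(x+\delta u)f'(u)\dd u .
\]
By the last expression, an inequality $T_\nu(\cdot+c)\le T_{\nu'}+c'$ implies $S_\nu(\cdot+c)\le S_{\nu'}+c'$. For a probability measure $\nu$ and $\eps>0$,
\begin{equation}\label{eq:unsmooth}
T_\nu(x+\eps)-e^{-\eps/\delta}\le S_\nu(x)\le T_\nu(x-\eps)+e^{-\eps/\delta}.
\end{equation}

On $L^2(\R)$ we use the transform $\wh\psi(p)=(2\pi)^{-1/2}\int e^{iyp}\psi(y)\dd y$. Functions of $y$ and of $p$ act as multiplication operators in the respective representation. Thus $X=y=-i\partial_p$, and $e^{i\xi p}$ maps $\psi$ to $\psi(\cdot-\xi)$.

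\subsection{A Commutator Identity}

Let $w(p)=\sum_\xi c_\xi e^{i\xi p}$ be a real-valued finite sum with real frequencies $\xi$, and let $\Omega$ be a real primitive of $w$. We write
\[
M(\eta):=\sup_{|\im z|\le\eta}|w''(z)| .
\]
The next lemma bounds the error in the leading term of a commutator \emph{relative} to the weight $G$.

\begin{lem}\label{lem:comm}
Assume $c_0=0$. Let $\eta>0$, $y_0\in\R$, $\Theta(y)=f(2\eta(y-y_0))$ and $G=\Theta'$. Then
\[
i[\Theta,\Omega]=\tfrac12(Gw+wG)+E\qquad\text{with}\qquad\pm E\le\tfrac23\eta^2M(\eta)\,G .
\]
\end{lem}
\begin{proof}
Up to a constant, $\Omega=\sum_\xi c_\xi e^{i\xi p}/(i\xi)$. Hence
\[
E=\sum_\xi c_\xi\Big(\frac{\Theta(y)-\Theta(y-\xi)}\xi-\frac{G(y)+G(y-\xi)}2\Big)e^{i\xi p}.
\]
Put $\tau(y)=\tanh\eta(y-y_0)$ and $\sigma(y)=1/\cosh\eta(y-y_0)$, so that $\Theta=(1+\tau)/2$, $G=\eta\sigma^2/2$ and $\tau^2+\sigma^2=1$. We use the identities
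\begin{align*}
\tanh A-\tanh B&=\frac{\sinh(A-B)}{\cosh A\cosh B},\\
(\cosh A-\cosh B)^2&=(\cosh(A-B)-1)(\cosh A\cosh B+\sinh A\sinh B-1)
\end{align*}
with $A=\eta(y-y_0)$ and $B=A-\eta\xi$. With $y'=y-\xi$, they give
\begin{align*}
\frac{\Theta(y)-\Theta(y')}\xi&=\sqrt{G(y)G(y')}\;\frac{\sinh\eta\xi}{\eta\xi},\\
\frac{G(y)+G(y')}2&=\sqrt{G(y)G(y')}\,\Big(1+\frac{\cosh\eta\xi-1}2\big(1+\tau(y)\tau(y')-\sigma(y)\sigma(y')\big)\Big).
\end{align*}
Consider the real functions
\[
w_r(p):=\sum_\xi c_\xi(\cosh r\eta\xi-1)e^{i\xi p}=\frac{w(p+ir\eta)+w(p-ir\eta)}2-w(p),\qquad 0\le r\le1 .
\]
In terms of these,
\[
E=G^{1/2}\Big(\int_0^1w_r\dd r-\tfrac12\big(w_1+\tau w_1\tau-\sigma w_1\sigma\big)\Big)G^{1/2}.
\]
Taylor's formula gives $\|w_r\|_\infty\le r^2\eta^2M(\eta)/2$. Moreover, $\|\tau w_1\tau-\sigma w_1\sigma\|\le\|w_1\|_\infty$ since $\tau^2+\sigma^2=1$. The selfadjoint operator in the bracket therefore has norm at most $(\frac16+\frac12)\eta^2M(\eta)$.
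\end{proof}

\subsection{Almost Monotonicity for One Band}

Let $\kappa(y):=\sqrt{1+y^2}-1$. Note that $\kappa(y)\le\min\{y^2,|y|\}\le|y|^m$ for $m\in[1,2]$.

\begin{prop}\label{prop:scalar}
Let $n\in\N$ and $\delta,\eps>0$ satisfy $M(1/(2n\delta))\le3n^2\delta^2\eps$. For $\psi\in L^2(\R)$, let $\nu_n$ be the spectral measure of $X/n$ in $e^{in\Omega}\psi$, and let $\nu$ be that of $w$ in $\psi$. Then, for all $x\in\R$,
\[
S_{\nu_n}(x+2\eps)\le S_\nu(x)+7\,\big\la\psi,\kappa\big(\tfrac X{n\eps}\big)\psi\big\ra .
\]
\end{prop}
\begin{proof}
Subtracting $c_0$ from $w$ translates both measures by the same amount, so we may assume $c_0=0$. Approximating $\psi$ by $\chr_{\{|X|\le\ell\}}\psi$, we may also assume $\psi\in D(X)$. Put $R=n\eps$.

\emph{Step 1: The Heisenberg derivative.} For $t\ge n$, let
\[
\Theta_t(y)=f\Big(\frac{y-R-tx}{t\delta}\Big),\qquad G_t=\partial_y\Theta_t,\qquad\psi_t=e^{it\Omega}\psi,\qquad\Phi(t)=\la\psi_t,\Theta_t\psi_t\ra .
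\]
Then $\Phi(n)=S_{\nu_n}(x+\eps)$. We have $e^{-it\Omega}Xe^{it\Omega}=X+tw$, and $w+(X-R)/t$ converges to $w$ on the core $D(X)$, hence in the strong resolvent sense. Thus $\Phi(t)\to S_\nu(x)$ as $t\to\infty$.

Next, $\partial_t\Theta_t=-(y-R)G_t/t$ and $(X-tw)\psi_t=e^{it\Omega}X\psi$. Lemma~\ref{lem:comm} with $\eta=1/(2t\delta)$ yields
\[
\Phi'(t)=\frac Rt\la\psi_t,G_t\psi_t\ra-\frac1t\re\la G_t\psi_t,e^{it\Omega}X\psi\ra+\la\psi_t,E_t\psi_t\ra ,
\]
where
\[
\pm E_t\le\frac{M(1/(2n\delta))}{6t^2\delta^2}G_t\le\frac R{2t}G_t .
\]
Since $\|G_t\|\le1/(4t\delta)$, the operators
\[
\Gamma_x:=\int_n^\infty e^{-it\Omega}G_te^{it\Omega}\,\frac{\mathsf dt}t\ \ge0,\qquad\mathcal E_x:=\int_n^\infty e^{-it\Omega}E_te^{it\Omega}\dd t
\]
are bounded, and $\pm\mathcal E_x\le\frac R2\Gamma_x$. Integrating $\Phi'$, we obtain
\begin{equation}\label{eq:identity}
S_\nu(x)-S_{\nu_n}(x+\eps)=\la\psi,(R\Gamma_x+\mathcal E_x)\psi\ra-\re\la\Gamma_x\psi,X\psi\ra .
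\end{equation}
The Cauchy--Schwarz inequality for the form of $\Gamma_x$ now gives
\begin{equation}\label{eq:mono}
S_{\nu_n}(x+\eps)\le S_\nu(x)+\frac1{2R}\la X\psi,\Gamma_xX\psi\ra .
\end{equation}

\emph{Step 2: Two bounds on $\Gamma_x$.} The integral of $G_t(y)$ over $x\in\R$ equals $1/t$. Hence
\begin{equation}\label{eq:average}
\int_\R\la\phi,\Gamma_x\phi\ra\dd x=\frac{\|\phi\|^2}n,\qquad\phi\in L^2(\R).
\end{equation}
The second bound is a smoothing estimate in the spirit of \cite{Kato68}. With $P_\pm=\chr_{\{\pm X>3R\}}$, we claim that
\begin{equation}\label{eq:kato}
P_\pm\Gamma_xP_\pm\le2|X|^{-1}P_\pm .
\end{equation}
Let $g=\|P_\pm\Gamma_xP_\pm\|$. Identity \eqref{eq:identity} holds for every vector of $D(X)$, and its left side is bounded in modulus by the squared norm of that vector. So for $\phi=P_\pm\phi\in D(X)$,
\[
|\re\la\Gamma_x\phi,X\phi\ra|\le(1+\tfrac32Rg)\|\phi\|^2 .
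\]
We apply this to $\phi_u=e^{-u|X|}\phi$, which satisfies $\partial_u\la\phi_u,\Gamma_x\phi_u\ra=\mp2\re\la\Gamma_x\phi_u,X\phi_u\ra$. Integration over $u>0$ gives
\[
\la\phi,\Gamma_x\phi\ra\le2(1+\tfrac32Rg)\int_0^\infty\|\phi_u\|^2\dd u=(1+\tfrac32Rg)\la\phi,|X|^{-1}\phi\ra .
\]
In particular $g\le(1+\frac32Rg)/(3R)$, that is, $\frac32Rg\le1$. This proves \eqref{eq:kato}.

\emph{Step 3: Averaging.} Write $\psi=\psi^0+\psi^++\psi^-$ with $\psi^\pm=P_\pm\psi$. Then $\la X\psi,\Gamma_xX\psi\ra$ is at most three times the sum of the corresponding expressions for the three parts. We average \eqref{eq:mono} over $[x,x+\eps]$, using that $S_{\nu_n}$ and $S_\nu$ decrease. Applying \eqref{eq:average} to $X\psi^0$ and \eqref{eq:kato} to $X\psi^\pm$, we find
\[
S_{\nu_n}(x+2\eps)\le S_\nu(x)+\frac3{2R^2}\|X\psi^0\|^2+\frac3R\sum_\pm\la\psi^\pm,|X|\psi^\pm\ra .
\]
The claim follows, as $\frac32y^2\le7\kappa(y)$ for $|y|\le3$ and $3|y|\le7\kappa(y)$ for $|y|>3$.
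\end{proof}

\subsection{From One Band to Lattice Dynamics}

We approximate rough symbols by band-limited ones. Fix a real even Schwartz function $\varphi$ such that $\xi\mapsto\int e^{i\xi p}\varphi(p)\dd p$ is supported in $[-1,1]$ and equals one near zero. For a scalar- or operator-valued function $g$ and $N\ge1$, let $g^N=g*(N\varphi(N\cdot))$. Its frequencies lie in $[-N,N]$. All moments of $\varphi$ of positive order vanish, so Taylor's formula gives, for $\alpha>0$,
\begin{equation}\label{eq:jackson}
\|g-g^N\|_\infty\le C_\alpha N^{-\alpha}\|g\|_{C^\alpha},\qquad\|(g^N)''\|_\infty\le C_\alpha N^{(2-\alpha)_+}\|g\|_{C^\alpha}.
\end{equation}

We will also use the following \emph{reflection}. Fix a conjugation on $\cK$, and replace $\wh W(p)$ and $\cF\psi_i(p)$ by their conjugates. This replaces $\omega_k$ by $-\omega_k$, preserves $\mathrm H(s,m)$, and reflects both $\mu_n$ and $\mu$ at the origin.

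\begin{prop}\label{prop:walk}
Assume $\mathrm H(s,m)$. There is $C_0\ge1$ with the following property. Let $n\in\N$, $N\ge1$ and $\delta,\eps>0$ satisfy
\begin{equation}\label{eq:cond}
n\eps\ge1,\qquad N^{1-s}\le\eps,\qquad C_0N^{(3-s)_+}e^{N/(2n\delta)}\le n^2\delta^2\eps,
\end{equation}
and put $\Delta=(n\eps)^{-m}+N^{2-2s}\eps^{-2}$. Then, for all $x\in\R$,
\[
S_{\mu_n}(x+C_0\eps)\le S_\mu(x)+C_0\Delta,\qquad S_\mu(x+C_0\eps)\le S_{\mu_n}(x)+C_0\Delta .
\]
\end{prop}
\begin{proof}
Reflection turns $S_\nu(x)$ into $1-S_\nu(-x)$, so it suffices to prove the first inequality. We do so for a unit vector $\psi$, with a shift $C\eps$ and an error $C\Delta\la\psi,(1+|X|^m)\psi\ra$, where $C$ depends only on $W$, $s$ and $m$. The general case follows by averaging over the eigenvectors of $\rho$. Put $R=n\eps$.

\emph{Step 1: Passing to the line.} Define $\Psi\in L^2(\R;\cK)$ by $\Psi(y)=\psi_j$ for $|y-j|<\frac12$. The map $\psi\mapsto\Psi$ is an isometry. It multiplies the periodic function $\cF\psi$ by $\sin(p/2)/(p/2)$, so it intertwines all $2\pi$-periodic multipliers, in particular $W$ and functions of $V$. Hence $\mu$ is also the law of $V(p)$ in $\Psi$. The law $\mu_n'$ of $X/n$ in $\wh W(p)^n\Psi$ arises from $\mu_n$ by a displacement of at most $1/(2n)\le\eps$. Moreover, $\la\Psi,|X|^m\Psi\ra\le2\la\psi,(1+|X|^m)\psi\ra$.

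\emph{Step 2: Decoupling the bands.} We use Kato's parallel transport \cite{Kato50}. Let $\Xi=\sum_k\Pi_k'\Pi_k$. This is a continuous function with $\|\Xi\|_{C^{m-1}}<\infty$. Differentiating $\sum_k\Pi_k=1$ and $\Pi_l\Pi_k=\delta_{lk}\Pi_k$ shows $\Xi^*=-\Xi$ and $[\Xi,\Pi_l]=\Pi_l'$. The solution of $U'=\Xi U$, $U(0)=1$ is therefore unitary and satisfies
\[
\Pi_k(p)=U(p)\Pi_k(0)U(p)^*,\qquad\|U\|_{C^m}<\infty .
\]
Thus $\wh W^n\Psi=U\phi$ with $\phi=\sum_ke^{in\omega_k}\Pi_k(0)U^*\Psi$. Let $\mu_n''$ be the law of $X/n$ in $\phi$.

The approximation $U^R$ moves supports in position space by at most $R$. So for every $y$,
\[
\|\chr_{\{X>y+R\}}U\phi\|\le\|U^R\|_\infty\|\chr_{\{X>y\}}\phi\|+\|U-U^R\|_\infty\le\|\chr_{\{X>y\}}\phi\|+CR^{-m}
\]
by \eqref{eq:jackson}. The two norms being compared are at most one, so squaring gives $T_{\mu_n'}(\cdot+\eps)\le T_{\mu_n''}+CR^{-m}$.

\emph{Step 3: Moving the rough part of the phase into the state.} Since $v_k$ is periodic, $w_k:=v_k^N$ is a real trigonometric polynomial with frequencies in $[-N,N]$. By \eqref{eq:jackson} and Bernstein's bound $|g(z)|\le e^{N|\im z|}\|g\|_\infty$ for such polynomials \cite[Thm.~6.2.4]{Boas},
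\[
\|v_k-w_k\|_\infty\le CN^{1-s}\le C\eps,\qquad|w_k''(z)|\le CN^{(3-s)_+}e^{N|\im z|}.
\]
For $C_0$ large, \eqref{eq:cond} thus implies the assumption of Proposition~\ref{prop:scalar} for every $w_k$. Let $\Omega_k$ be a real primitive of $w_k$. Then
\[
\phi=\sum_ke^{in\Omega_k}\Pi_k(0)\,u\Psi,\qquad u:=\sum_ke^{in(\omega_k-\Omega_k)}\Pi_k(0)\,U^* .
\]
The function $u$ is unitary-valued and Lipschitz, with constant $\ell\le C(1+nN^{1-s})$. Therefore $u^*X^2u\le2X^2+2\ell^2$ as forms. Operator monotonicity of the square root gives
\[
u^*\kappa(X/R)u\le\sqrt{1+2(X^2+\ell^2)/R^2}-1\le2\kappa(X/R)+\ell^2/R^2\le2R^{-m}|X|^m+C\Delta .
\]

Choose an orthonormal basis of $\cK$ adapted to the projections $\Pi_k(0)$. We apply Proposition~\ref{prop:scalar} to each component of $u\Psi$ and sum. This yields
\[
S_{\mu_n''}(x+2\eps)\le S_{\tilde\mu}(x)+7\la u\Psi,\kappa(X/R)u\Psi\ra ,
\]
where $\tilde\mu$ is the sum of the images of $\|\Pi_k(p)\wh\Psi(p)\|^2\dd p$ under $w_k$. The measure $\tilde\mu$ arises from $\mu$ by a displacement of at most $C\eps$. Combining the three steps proves the claim.
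\end{proof}

\subsection{Proof of the Upper Bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:levy}(i)]
For $s>4$, the hypothesis implies $\mathrm H(4,m)$ and the rate has the same order as for $s=4$. So let $s\le4$ and let $n$ be large. Take $\eps=A\eps_n$ with a constant $A\ge1$, and $\delta=\eps/\log n$. Then $n\eps\ge1$ and $(n\eps)^{-m}\le n^{-m/(m+1)}\le\eps_n$. It remains to choose $N$.

If $s<4$, let
\[
\vartheta=\frac{8-2s-3(3-s)_+}{2s+1}=\frac{\min\{s-1,\,8-2s\}}{2s+1}\in(0,1),\qquad N=\vartheta\,n^{\frac3{2s+1}}.
\]
Since $N\le\vartheta n\eps$, we have
\[
N^{(3-s)_+}e^{N/(2n\delta)}\le n^{\frac{3(3-s)_+}{2s+1}+\frac\vartheta2}=n^{\frac{8-2s}{2s+1}-\frac\vartheta2},\qquad n^2\delta^2\eps\ge\frac{n^{\frac{8-2s}{2s+1}}}{(\log n)^2}.
\]
Also $N^{1-s}=O(\eps_n^{3/2})$. So \eqref{eq:cond} holds for large $n$, and $N^{2-2s}\eps^{-2}=O(\eps_n)$.

If $s=4$, let $N=(n/\log n)^{1/3}$. Then $N/(n\delta)\le1$, $n^2\delta^2\eps\ge A^3$ and $N^{-3}\le\eps_n^{3/2}$. So \eqref{eq:cond} holds for $A$ large, and again $N^{2-2s}\eps^{-2}=O(\eps_n)$.

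In both cases $\Delta=O(\eps_n)$ and $e^{-\eps/\delta}=1/n$. Proposition~\ref{prop:walk} and \eqref{eq:unsmooth} give
\[
T_{\mu_n}\big(x+(C_0+2)\eps\big)\le T_\mu(x)+C_0\Delta+2/n
\]
for all $x$, and the same with $\mu_n$ and $\mu$ exchanged. Hence $L(F_n,F)=O(\eps_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $\delta=n^{-2/3}$, $N=n^{1/3}$ and $\eps=A\delta$ with $A=C_0e^{1/2}$. Then \eqref{eq:cond} holds and $\Delta\le2\delta$. So there is a constant $c>0$ with
\begin{equation}\label{eq:sandwich}
S_\mu(x+c\delta)-c\delta\le S_{\mu_n}(x)\le S_\mu(x-c\delta)+c\delta,\qquad x\in\R .
\end{equation}
Put $Q_\nu(x)=\int e^{-|y-x|/\delta}\dd\nu(y)$. Then $|T_\nu-S_\nu|\le Q_\nu$. For each fixed $r>0$ we have $f(u+r)-f(u-r)\asymp e^{-|u|}$, and therefore
\[
S_\nu(x-r\delta)-S_\nu(x+r\delta)\asymp Q_\nu(x)
\]
with constants depending only on $r$. Now \eqref{eq:sandwich} gives $|S_{\mu_n}-S_\mu|\le C(Q_\mu+\delta)$, as well as
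\[
Q_{\mu_n}(x)\le C\big(S_{\mu_n}(x-\delta)-S_{\mu_n}(x+\delta)\big)\le C'(Q_\mu(x)+\delta).
\]
The theorem follows from $|F_n-F|\le Q_{\mu_n}+|S_{\mu_n}-S_\mu|+Q_\mu$.
\end{proof}

\section{Wavefront Asymptotics for Finite-Range Walks}\label{sec:front}

In this section we prove Theorems~\ref{thm:range} and~\ref{thm:coin}. Throughout, $W$ is nondegenerate and of finite range, and $\delta=n^{-2/3}$.

\subsection{The Limit Density}\label{sec:density}

Outside the finite set of critical values of the $v_k$, the measure $\mu$ has the density
\begin{equation}\label{eq:density}
q(y)=\sum_k\ \sum_{p\in[0,2\pi):\ v_k(p)=y}\frac{\varrho_k(p)}{|v_k'(p)|},
\end{equation}
and it has no atoms. We will use the elementary bound
\begin{equation}\label{eq:conv}
\int_\R e^{-|x-y|/\delta}|y-c|^{-1/2}\dd y\le C\delta\,(|x-c|+\delta)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:range}(i)]
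By the Cauchy--Schwarz inequality, $\varrho_k\le C\tr((1+X^2)\rho)$. Nondegeneracy and \eqref{eq:density} then give $q(y)\le C\sum_c|y-c|^{-1/2}$, where $c$ runs over the critical values. Theorem~\ref{thm:local} and \eqref{eq:conv} yield $\|F_n-F\|_\infty\le C\delta^{1/2}$.
\end{proof}

For a shift-coin walk with $ab\ne0$, put $p'=p+\arg a$. The matrix $e^{-i\vartheta}\wh W(p)$ has determinant $1$ and trace $2|a|\cos p'$. The two bands are therefore $\vartheta\pm\arccos(|a|\cos p')$, and their velocities are $\pm v$, where
\[
v=\frac{|a|\sin p'}{\sqrt{1-|a|^2\cos^2p'}},\qquad v'=\frac{|a||b|^2\cos p'}{(1-|a|^2\cos^2p')^{3/2}} .
\]
The only critical points are $p'=\pm\pi/2$. At both of them one band has velocity $|a|$, the other has velocity $-|a|$, and
\begin{equation}\label{eq:gamma}
|v''|=|a||b|^2 .
\end{equation}
For mixtures of single-site states we have $\sum_k\varrho_k\equiv1/(2\pi)$. Hence $\beta_++\beta_-=2$, which is the last assertion of Theorem~\ref{thm:coin}.

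\subsection{Exponential Moments at the Front}

From now on $\rho$ is supported on finitely many sites. We consider the front $v_+$; the other one is obtained by reflection. Let $(k_j,p_j)$ be the pairs at which $v_+$ is attained, and set
\[
\gamma_j=-v_{k_j}''(p_j)>0,\qquad\bar\gamma=\max_j\gamma_j,\qquad\beta_j=2\pi\varrho_{k_j}(p_j).
\]
Let $Z_n$ be a random variable distributed as $n^{2/3}(X_n-v_+)$ in the state $\rho$.

\begin{lem}\label{lem:moments}
Fix $\lambda_0>0$. As $n\to\infty$, uniformly in $\lambda\in[\lambda_0,\log n]$,
\[
n^{\frac13}\,\EE e^{\lambda Z_n}=\sum_j\frac{\beta_j}{\sqrt{2\pi\gamma_j\lambda}}\,e^{\gamma_j\lambda^3/24}+O\big(n^{-\frac14}e^{\bar\gamma\lambda^3/24}\big).
\]
\end{lem}
\begin{proof}
Let $\eta=\lambda n^{-1/3}/2$ and $z=p-i\eta$. Parseval's identity gives
\[
\EE e^{\lambda Z_n}=e^{-2n\eta v_+}\sum_ir_i\int_0^{2\pi}\|\wh W(z)^n(\cF\psi_i)(z)\|^2\dd p .
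\]
The integrand is periodic. Shifting the interval, we may assume that its endpoints are not critical points of any $v_k$. The decomposition \eqref{eq:bands} extends analytically to a strip, and $\Pi_k(z)\cF\psi_i(z)=\Pi_k(p)\cF\psi_i(p)+O(\eta)$. The leading vectors are orthogonal for different $k$, so
\[
\EE e^{\lambda Z_n}=\sum_k\int_0^{2\pi}\big(\varrho_k(p)+O(\eta)\big)e^{H_k(p)}\dd p,\qquad H_k(p):=-2n\im\omega_k(z)-2n\eta v_+ .
\]
By Taylor expansion in $\eta$,
\[
H_k(p)=\lambda n^{\frac23}(v_k(p)-v_+)-\frac{\lambda^3}{24}v_k''(p)+O(\lambda^5n^{-\frac23}).
\]
For $k=k_j$ and $|p-p_j|\le n^{-1/3}(\log n)^2$, we thus have
\begin{align*}
H_k(p)&=-\tfrac12\lambda\gamma_jn^{\frac23}(p-p_j)^2+\frac{\gamma_j\lambda^3}{24}+O\big(n^{-\frac13}(\log n)^7\big),\\
\varrho_k(p)+O(\eta)&=\frac{\beta_j}{2\pi}+O\big(n^{-\frac13}(\log n)^2\big).
\end{align*}
For all other $(k,p)$, nondegeneracy gives $H_k(p)\le-c\lambda(\log n)^4+C\lambda^3\le-c'(\log n)^4$, which is negligible. Evaluating the Gaussian integrals proves the lemma.
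\end{proof}

For fixed $\lambda$, the lemma determines the error profile at the front. For two-dimensional coins, this profile is the integrated form of the Airy asymptotics in \cite[Thm.~1.3]{ST}.

\begin{lem}\label{lem:profile}
Let $\alpha_j=(2/\gamma_j)^{1/3}$. Locally uniformly in $z\in\R$,
\[
n^{\frac13}(F-F_n)(v_++z\delta)\longrightarrow\sum_j\beta_j\alpha_j\,h(\alpha_jz).
\]
\end{lem}
\begin{proof}
We use the identity $\int_\R e^{\lambda t}\Ai(t)^2\dd t=e^{\lambda^3/12}/(2\sqrt{\pi\lambda})$ for $\lambda>0$, see \cite[Lemma~2.6]{Okounkov}. It shows that the main term in Lemma~\ref{lem:moments} is the Laplace transform of the measure $\sum_j\beta_j\alpha_j^2\Ai(\alpha_jz)^2\dd z$.

The finite measures $n^{1/3}e^z\,\PP(Z_n\in\mathsf dz)$ therefore have moment generating functions which converge near zero. By the continuity theorem \cite{Curtiss}, they converge weakly to $e^z$ times the above measure. (If all $\beta_j$ vanish, their total mass tends to zero.) Consequently,
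\[
n^{\frac13}T_{\mu_n}(v_++z\delta)\to\sum_j\beta_j\alpha_j\int_{\alpha_jz}^\infty\Ai(t)^2\dd t .
\]
Expanding $v_{k_j}$ to second order at $p_j$, we also find
\[
n^{\frac13}T_\mu(v_++z\delta)\to\sum_j\frac{\beta_j}{2\pi}\cdot2\sqrt{\frac{2z_-}{\gamma_j}}=\sum_j\beta_j\alpha_j\frac{\sqrt{(\alpha_jz)_-}}\pi .
\]
In both cases monotone functions converge to a continuous limit, so the convergence is locally uniform.
\end{proof}

For $\lambda$ of order $(\log n)^{1/3}$, Lemma~\ref{lem:moments} describes the tail which determines the L\'evy distance. We abbreviate $l_n=(\log n/n)^{2/3}$.

\begin{lem}\label{lem:tail}
\begin{enumerate}
\item[(i)] If $\beta_+>0$, then $\liminf_nL(F_n,F)/l_n>0$.
\item[(ii)] Suppose that all $\gamma_j$ equal $\gamma$, and let $y_*=(\gamma/32)^{1/3}$. Then $T_{\mu_n}(v_++yl_n)=o(n^{-2/3})$ for every $y>y_*$. If also $\beta_+>0$, then $\liminf_nL(F_n,F)/l_n\ge y_*$.
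\end{enumerate}
\end{lem}
\begin{proof}
Let $Y_n=Z_n/(\log n)^{2/3}$ and $\lambda=\theta(\log n)^{1/3}$ with $\theta>0$. Then $e^{\lambda Z_n}=n^{\theta Y_n}$ and $T_{\mu_n}(v_++yl_n)=\PP(Y_n>y)$.

For the tail bound in (ii), take $\theta=(4/\gamma)^{1/3}$. Then $\gamma\theta^3/24=1/6$ and $\theta y_*=1/2$. Lemma~\ref{lem:moments} and Markov's inequality give
\[
\PP(Y_n>y)\le Cn^{-\frac13+\frac16-\theta y}=o(n^{-\frac23}),\qquad y>y_* .
\]

For the lower bounds, we use the change of measure from the G\"artner--Ellis theorem \cite[\S\,2.3]{DZ}. Let $\gamma=\max\{\gamma_j:\beta_j>0\}$. If $(\bar\gamma-\gamma)\theta^3<6$, the error term in Lemma~\ref{lem:moments} is negligible, and
\[
\EE n^{\theta Y_n}=n^{\Lambda(\theta)+o(1)},\qquad\Lambda(\theta):=-\tfrac13+\frac{\gamma\theta^3}{24}.
\]
Fix such a $\theta$ with $\theta^3<4/\gamma$. Let $y=\Lambda'(\theta)=\gamma\theta^2/8$ and $r\in(0,y)$. Under the probability measure $\tilde\PP$ with density proportional to $n^{\theta Y_n}$, Markov's inequality gives, for small $t>0$,
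\[
\tilde\PP\big(\pm(Y_n-y)\ge r\big)\le n^{\Lambda(\theta\pm t)-\Lambda(\theta)\mp ty-tr+o(1)}\longrightarrow0 .
\]
It follows that
\[
\PP(Y_n>y-r)\ge\tilde\PP(|Y_n-y|<r)\,n^{\Lambda(\theta)-\theta(y+r)+o(1)}=n^{-\frac13-\frac{\gamma\theta^3}{12}-\theta r+o(1)}.
\]
For small $r$, the exponent tends to a limit larger than $-2/3$. So $\eps=(y-r)l_n$ satisfies
\[
T_{\mu_n}(v_++\eps)>\eps=T_\mu(v_+)+\eps
\]
for large $n$, which forces $L(F_n,F)\ge\eps$. This proves (i). If $\bar\gamma=\gamma$, we can let $r\to0$ and $\theta\uparrow(4/\gamma)^{1/3}$. Then $y\to y_*$, which completes the proof of (ii).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:range} and~\ref{thm:coin}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:range}(ii)]
The upper bounds are Theorem~\ref{thm:range}(i) and Theorem~\ref{thm:levy}(i). For the lower bounds we may assume $\beta_+>0$ by reflection. They then follow from Lemma~\ref{lem:profile} at $z=0$, since $h(0)>0$, and from Lemma~\ref{lem:tail}(i).
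\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coin}]
By \eqref{eq:gamma}, all $\gamma_j$ at both fronts equal $\gamma=|a||b|^2$. Let $d(x)$ be the distance from $x$ to the set of fronts with positive weight.

Consider the density \eqref{eq:density}. Near a front of weight zero it is bounded, because the relevant smooth functions $\varrho_k$ vanish at the critical points, where $v_k'$ has a simple zero. Near a front of positive weight it is comparable to $d^{-1/2}$ on $(-|a|,|a|)$. Away from the fronts it is bounded. Thus there are $c,r>0$ such that
\begin{equation}\label{eq:qlower}
q(y)\ge c\,d(y)^{-1/2}\qquad\text{if }|y|<|a|\text{ and }d(y)<2r .
\end{equation}
Moreover, Theorem~\ref{thm:local} and \eqref{eq:conv} give
\begin{equation}\label{eq:pointwise}
|F_n(x)-F(x)|\le C_1\delta+C_1\delta\,(d(x)+\delta)^{-1/2},\qquad x\in\R .
\end{equation}

\emph{Kolmogorov distance.} Let $A\ge1$ and $\alpha=(2/\gamma)^{1/3}$. By Lemma~\ref{lem:profile} and its reflection, the supremum of $n^{1/3}|F_n-F|$ over $|x-v_\pm|\le A\delta$ converges to $\alpha\beta_\pm\sup_{|u|\le\alpha A}|h(u)|$. Outside these two intervals, \eqref{eq:pointwise} bounds $n^{1/3}|F_n-F|$ by $C_1A^{-1/2}+o(1)$. Letting $A\to\infty$ proves \eqref{eq:kolmconst}.

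\emph{L\'evy distance.} The lower bound in \eqref{eq:levyconst} is Lemma~\ref{lem:tail}(ii), applied at a front of positive weight. For the upper bound, let $\eps=yl_n$ with $y>y_*$. We claim that, for large $n$,
\begin{equation}\label{eq:goal}
T_{\mu_n}(x+\eps)\le T_\mu(x)+\eps\qquad\text{for all }x\in\R .
\end{equation}
Fix $A\ge1$ with $cA^{1/2}\ge C_1$, and note that $\delta=o(\eps)$.

If $x<-|a|$, then $T_\mu(x)=1$ and \eqref{eq:goal} is trivial. If $x\ge|a|-A\delta$, it follows from the tail bound in Lemma~\ref{lem:tail}(ii), used with a constant between $y_*$ and $y$.

In the remaining case, put $z=x+\eps$. If $d(z)\ge r$, then \eqref{eq:pointwise} gives $T_{\mu_n}(z)\le T_\mu(z)+O(\delta)$, which suffices. If $d(z)<r$, let $z'=\min\{z,|a|\}$ and $I=(z'-A\delta,z']$. Then $I\subset(x,z]\cap[-|a|,|a|]$, and $d\le d(z)+A\delta$ on $I$. By \eqref{eq:qlower},
\[
\mu(I)\ge cA\delta\,(d(z)+A\delta)^{-1/2}\ge C_1\delta\,(d(z)+\delta)^{-1/2}.
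\]
So \eqref{eq:pointwise} yields $T_{\mu_n}(z)\le T_\mu(z)+\mu(I)+C_1\delta\le T_\mu(x)+\eps$. This proves \eqref{eq:goal}.

Inequality \eqref{eq:goal} says that $F(x)\le F_n(x+\eps)+\eps$. The same argument for the reflected walk gives $F_n(x-\eps)-\eps\le F(x)$. Hence $L(F_n,F)\le yl_n$ for large $n$, and \eqref{eq:levyconst} follows.
\end{proof}

\appendix
\section{Optimality at Low Regularity}\label{app:ex}

In this appendix we prove Theorem~\ref{thm:levy}(ii). For large $n$, the maximum defining $\eps_n$ is always attained by the same term. If this is $(\log n/n)^{2/3}$, any shift-coin walk with $ab\neq0$ started at the origin is an example, by Theorem~\ref{thm:coin}. For the other two terms we take $\cK=\C$ and use the following consequence of the definition of $L$: if $\mu$ is supported in $(-\infty,x]$, then
\begin{equation}\label{eq:lower}
L(F_n,F)\ge\min\big\{t,\ \mu_n([x+t,\infty))\big\},\qquad t>0 .
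\end{equation}

\subsection{Heavy Tails}
Suppose $\eps_n=n^{-m/(m+1)}$ for large $n$. Let $W=1$, so that $\mu$ is the point mass at zero. For positive integers $y_1<y_2<\dots$, let $\rho$ be diagonal with mass $2^{-j}y_j^{-m}$ at $y_j$ and the remaining mass at the origin. Then $\mathrm H(s,m)$ holds. At $n_j=\lceil y_j^{m+1}\rceil$, inequality \eqref{eq:lower} with $t=y_j/n_j$ gives
\[
L(F_{n_j},F)\ge2^{-j}y_j^{-m}\ge2^{-j}n_j^{-\frac m{m+1}} .
\]
Choosing the $y_j$ so large that $\eps'_{n_j}\le2^{-j}\eps_{n_j}/j$ proves the claim.

\subsection{Rough Dispersion Relations}
Suppose $\eps_n=n^{-(2s-2)/(2s+1)}$ for large $n$, and let $\rho$ be the pure state at the origin. Fix functions $\chi_j\in C_c^\infty((0,2\pi);[0,1])$ with disjoint supports, such that $\chi_j=1$ on an open interval $J_j$. For large increasing integers $N_j$, define the $2\pi$-periodic function
\[
u(p)=\sum_{j\ge1}2^{-j}N_j^{1-s}\chi_j(p)\,(1+\cos N_jp)\ \ge0 .
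\]
If $N_j$ is large in terms of $\chi_j$, the $j$-th term has $C^{s-1}$ norm at most $C_s2^{-j}$. So the series converges in $C^{s-1}$. Let $\bar u$ be the mean of $u$, let $\omega(p)=\int_0^p(\bar u-u)$, and let $\wh W=e^{i\omega}$. Then $\omega$ is periodic, $\mathrm H(s,m)$ holds, and $\mu$ is supported in $(-\infty,\bar u]$. For $s=2$, the function $\omega$ is twice continuously differentiable.

Fix $j$ and write
\[
N=N_j,\qquad n=n_j=\lceil N^{\frac{2s+1}3}\rceil,\qquad\theta=2^{-j}nN^{-s}.
\]
As $N\to\infty$, we have $N/n\sim\eps_n$ and $\theta^2\sim4^{-j}\eps_n$. All constants below may depend on $j$, but not on any of the $N_i$. On $J_j$,
\[
n\omega(p)=\mathrm{const}+(n\bar u-\theta N)p-\theta\sin Np .
\]
Choose $0\le\zeta\in C_c^\infty(J_j)$ with $\int\zeta=1$, and set $g(p)=\zeta(p)e^{i(n\bar u+(1-\theta)N)p}$. We expand
\[
e^{-i\theta\sin Np}=1-\tfrac\theta2(e^{iNp}-e^{-iNp})+O(\theta^2)
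\]
and integrate by parts in the oscillating terms. This gives
\[
|\la g,e^{in\omega}\ra|=\Big|\int\zeta(p)e^{-iNp}e^{-i\theta\sin Np}\dd p\Big|=\frac\theta2+O(\theta^2)+O(N^{-\infty}).
\]
Once $\theta\le1/4$, the Fourier coefficients of $g$ with index below $n\bar u+N/2$ have $\ell^2$ norm $O(N^{-\infty})$. The state after $n$ steps has Fourier transform $e^{in\omega}/\sqrt{2\pi}$. The Cauchy--Schwarz inequality therefore yields, for large $N$,
\[
\mu_n\big([\bar u+\tfrac N{2n},\infty)\big)\ge c_j\theta^2 .
\]
By \eqref{eq:lower}, $L(F_{n_j},F)\ge c_j'\eps_{n_j}$ with $c_j'>0$ independent of the $N_i$. Choosing each $N_j$ so large that also $\eps'_{n_j}\le c_j'\eps_{n_j}/j$ completes the proof. \qed

\end{document}
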